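\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\PP{{\mathbf P}}
\def\A{{\mathcal A}}
\def\O{{\mathcal O}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title{Schubert cells and the weights of codes from flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the sections of an ample line bundle, of arbitrary degree, at the
$F_q$-rational points of a flag variety of a split semisimple group. When the
degree divided by $q-1$ stays away from finitely many hyperplanes, we determine
the minimum distance and all higher weights of the resulting code up to a
constant factor. The minimum distance has order $q^e$, where $e$ is an explicit
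number of roots, and this order is attained on a Schubert cell. We also decide
exactly when the sections interpolate all functions on the rational points.
For Grassmann varieties we give upper and lower bounds in every degree and over
every finite field. They are asymptotically equal in almost all degrees, and
extend the theorem of Serre and S{\o}rensen on projective spaces.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Let $X=G/P$ be a flag variety of a split semisimple group over $F_q$, for
instance the Grassmann variety $G(l,m)$ of dimension $\delta=l(m-l)$. Hansen,
Johnsen and Ranestad \cite{HJR} asked how large a linear section of $G(l,m)$ in
its Pl\"ucker embedding can be. They used Borel's fixed point theorem to show
that Schubert unions give the largest Krull dimension, and conjectured that
they also give the largest number of rational points.

We take up this kind of problem for all flag varieties and all embeddings:
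``How many rational points of $X$ can lie on a hypersurface of a given degree
that does not contain all of them?'' Equivalently, we ask for the minimum
distance $d_1$ of the code $C(\lambda)$ obtained by evaluating the sections of
an ample line bundle $L_\lambda$ on $X(F_q)$. With $r$ hypersurfaces the
question is about the higher weight $d_r$.

For projective spaces $d_1$ was found by Serre \cite{Se} and S{\o}rensen
\cite{So}, and all the $d_r$ were recently found by San-Jos\'e \cite{SJ}. For
the Pl\"ucker embedding Nogin \cite{N} proved that $d_1=q^\delta$. Rodier
\cite{R} introduced the codes from general flag varieties and treated the
variety of point-hyperplane flags; see also the survey \cite{L}. Can, Joshua
and Ravindra \cite{CJR1}, \cite{CJR2} studied Grassmann codes of higher degree
and gave estimates for their minimum distance. As far as we know, even the
order of magnitude of $d_1$ was unknown in degrees above $q$, already for
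Grassmann varieties. The difficulty is that a non-zero section may then vanish
at every rational point, so intersection theory gives no bound.

We show that the answer is again governed by Schubert cells. Let $\rho$ be half
the sum of the positive roots, and let $e$ be the number of positive roots
$\beta$ with
\[0<\pr{\lambda}{\beta}<(q-1)\pr{\rho}{\beta}.\]
Our main result, Theorem \ref{main}, is that
\begin{equation}\label{introorder}
c\,q^e\le d_1\le |W|\,q^e,
\end{equation}
where $W$ is the Weyl group. The number $c>0$ depends only on the root system
and on how far $\lambda/(q-1)$ is from the finitely many hyperplanes where $e$
drops. Thus $d_1$ has a definite order of magnitude in each Weyl chamber with
vertex $\rho$. Inside the chambers the higher weight $d_r$ has order
$\max(r,q^e)$ for every $r$ (Corollary \ref{higher}).

Two accompanying results are exact for every $q$. Off the hyperplanes, the
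smallest Krull dimension of a Schubert union containing the support of a
non-zero word is $e$, and a single cell of that dimension is a support
(Corollary \ref{krull} and Theorem \ref{upper}). Furthermore we determine when
$C(\lambda)$ is the whole space (Theorem \ref{interpol}). If $X$ has Picard
number one and Fano index $r$, this happens precisely in the degrees above
$(r-1)(q-1)$.

For Grassmann varieties we can be much more precise. Write the degree as
\begin{equation}\label{kt}
\nu=(k+1)(q-1)+2-t,\qquad k\ge0,\quad 2\le t\le q.
\end{equation}
In an $l\times(m-l)$ rectangle, let $a$ be the number of boxes on the
$(k+1)$-st antidiagonal and $b$ the number of boxes beyond it. Theorem
\ref{grass} states that
\begin{equation}\label{intrograss}
\exp\Bigl(-\frac{2}{t-1}\Bigr)\Bigl(1-\frac1{\sqrt t}\Bigr)^a
\Bigl(1-\frac1q\Bigr)^a\,t^aq^b\;\le\; d_1\;\le\; t^aq^b
\end{equation}
for all $q,l,m$ and $\nu$. For $l=1$ the number $t^aq^b$ is S{\o}rensen's
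formula, and for $\nu=1$ it is Nogin's. The bounds always agree up to a factor
$8^{a+1}$, and their ratio tends to $1$ when $t\to\infty$ with $a$ bounded. On a
projective space, a form of degree $k(q-1)+1$ can be supported in codimension
$k$ and no more. On a large Grassmann variety the corresponding codimension is
$k(k+1)/2$, independently of $l$ and $m$.

Section \ref{basic} fixes the notation. In Section \ref{sums} we prove a
theorem of Chevalley--Warning type for Schubert cells. It combines a mod $p$
form of Dwork's trace formula \cite{Dw} with the Cartier operator.

In Section \ref{words} we construct words of small weight. The ingredients are
the apartment vector in the Steinberg module \cite{St} and a component of a
tensor product found in \cite{PRV}. The sums over cells that occur are the
intertwining operators studied by Carter and Lusztig \cite{CL}.

In Section \ref{maximal} we prove the lower bound in \eqref{introorder}, by
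showing that a positive proportion of the translates of a suitable Schubert
cell meet the support of a given word.

In Section \ref{codes} we prove \eqref{intrograss}. We count the subspaces
through each point, as is done in degree one in \cite{X}, and we use a
Cayley--Bacharach property, a tool applied to codes in \cite{GLS}.

Section \ref{questions} says what remains open, and Section \ref{tables}
contains two tables. The conjecture of \cite{HJR}, which concerns exact values
in degree one, is not addressed here.

\section{Basic description of the codes}
\label{basic}

In this section we define the codes and record two identities in $SL_2$. We use
the standard facts on Bruhat cells and Weyl modules, for which see \cite{J}.

Let $G$ be a split, semisimple, simply connected group over $F_q$, with opposite
Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\Phi^+$ be the set of roots of $U$,
and $N=|\Phi^+|$. The Weyl group $W$ has length function $\ell$ and longest
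element $w_0$, and $\dot v\in G(F_q)$ is a representative of $v\in W$. A
{\it constant} will be a positive number depending only on the root system.

Fix a dominant weight $\lambda\ne0$. Let $W_P$ be its stabilizer in $W$, let
$P\supset B$ be the corresponding parabolic subgroup, and put
\[X=G/P,\qquad \Phi_X=\{\beta\in\Phi^+ \mid \pr{\lambda}{\beta}>0\}.\]
Then $\dim X=|\Phi_X|$. The space
\[R_\lambda=\{f\in F_q[G]\mid f(gb)=\lambda(b)f(g)\text{ for all }b\in B\}\]
is the space of sections of an ample line bundle $L_\lambda$ on $X$. Every ample
line bundle on a flag variety of $G$ arises in this way.

\begin{defn}
The code $C(\lambda)$ is the image of $R_\lambda$ under evaluation at
representatives of the points of $X(F_q)$. The support of $f\in R_\lambda$ is
the set $S_f$ of rational points where $f\neq0$. The higher weight $d_r$ is the
smallest size of the union of the supports of $r$ independent words.
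\end{defn}

\begin{defn}
We set
\[\mu=(q-1)\rho-\lambda,\qquad e=|\{\beta\in\Phi_X\mid\pr{\mu}{\beta}>0\}|.\]
We call $\mu$ regular if its stabilizer $W_\mu$ in $W$ is trivial.
\end{defn}

The positive roots outside $\Phi_X$ all satisfy $\pr{\mu}{\beta}\ge q-1$.

\begin{rem}
{\rm If $\mu$ is regular, then $\dim X-e$ is the number of positive roots with
$\pr{\mu}{\beta}<0$. By Bott's theorem this is the degree in which the line
bundle of weight $\mu-\rho$ on the complex variety $G/B$ has cohomology.}
\end{rem}

A {\it chamber} is a rational point of $G/B$. If $s$ is the reflection in a
simple root $\alpha$, with minimal parabolic subgroup $P_\alpha$, then the
{\it $s$-panel} of a chamber $gB$ consists of the $q+1$ rational points of
$gP_\alpha/B$. For $v\in W$ put
\[I(v)=\{\beta\in\Phi^+\mid v\beta<0\},\qquad U_v=U\cap\dot vU^-\dot v^{-1},
\qquad C_v=U_v\dot vB/B.\]
Thus $C_v\cong U_v$ is a Schubert cell of dimension $\ell(v)=|I(v)|$. We have
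$hB\in gC_v$ if and only if $gB\in hC_{v^{-1}}$. If $v=s_1\cdots s_r$ is a
reduced word, the chambers in $gC_v$ correspond bijectively to the
{\it galleries} $gB=c_0,c_1,\dots,c_r$, in which $c_i$ is a chamber different
from $c_{i-1}$ in the $s_i$-panel of $c_{i-1}$.

Degrees of polynomials on $U_v$ refer to root coordinates, taken in a fixed
order. The group operations are given by integral formulas that do not depend
on $q$. Hence each change of coordinates below multiplies degrees by at most a
constant.

Write $b*u$ for the action of $B$ on $C_v\cong U_v$, and $du$ for the standard
volume form. The Jacobian of this action is a character of $B$. Evaluating on
$T$ gives, for $f\in R_\lambda$,
\begin{equation}\label{action}
f(gbu\dot v)=(v\lambda)(b)\,f(g(b*u)\dot v),\qquad
d(b*u)=(\rho-v\rho)(b)\,du.
\end{equation}

Now let $v=sv'$ with $\ell(v)=\ell(v')+1$, where $s$ belongs to the simple root
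$\alpha$. Then $I(v)=I(v')\cup\{\beta\}$ with $\beta=v'^{-1}\alpha$. We identify
matrices with their images under the homomorphism $SL_2\to G$ attached to
$\alpha$, and put
\[n(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad
\bar u(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}.\]
The points of $C_v$ are the $n(a)u\dot v'B$ with $u\in U_{v'}$, so $(a,u)$ are
coordinates on $C_v$. For $a\ne0$ and for $\eta=1-az\neq0$, respectively, we have
\begin{align}
n(a)&=\bar u(1/a)\begin{pmatrix}a&-1\\0&1/a\end{pmatrix},\label{sl2a}\\
n(a)&=\bar u(z)\,n(a/\eta)\begin{pmatrix}\eta&z\\0&1/\eta\end{pmatrix}.\label{sl2b}
\end{align}

\section{Sums over Schubert cells}
\label{sums}

In this section we find the parity checks on which all our lower bounds rest.

\begin{prop}\label{vanish}
There is a constant $K_1$ with the following property. Let $f\in R_\lambda$ and
$v\in W$, and let $Q$ be a polynomial on $U_v$ such that
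$K_1\deg Q<\pr{\mu}{\beta}$ for some $\beta\in I(v)$. Then
\[\sum_{u\in U_v(F_q)}Q(u)f(u\dot v)=0.\]
\end{prop}

\begin{proof}
We can write $v=v_1sv'$, with lengths adding up, such that $\beta=v'^{-1}\alpha$.
The cell $C_v$ is a disjoint union of translates of $C_{sv'}$, and it suffices
to sum over each of them. So we assume that $v=sv'$. Put $F(u)=Q(u)f(u\dot v)$
and $h=\pr{\rho}{\beta}$.

We first express the sum as a trace. Let $x=(x_1,\dots,x_r)$ be the coordinates
$(a,u)$ on $C_v$, and $\mathbf 1=(1,\dots,1)$. Let $\psi$ be the linear map that
sends $x^{qi+(q-1)\mathbf 1}$ to $x^i$, for each multi-index $i$, and all other
monomials to $0$. The operator $\Theta(R)=\psi(FR)$ preserves the space of
polynomials of degree at most $\deg F$. Its diagonal entry at $x^i$ is the
coefficient of $x^{(q-1)(i+\mathbf 1)}$ in $F$. The sum of $y^j$ over $y\in F_q$
is $-1$ if $j$ is a positive multiple of $q-1$, and $0$ otherwise. Therefore
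\[\operatorname{Tr}\Theta=(-1)^r\sum_{x\in F_q^r}F(x).\]
We will show that $\Theta$ is nilpotent.

Let $Y=P_\alpha\times^BC_{v'}$. This is a fibre bundle over $P_\alpha/B=\PP^1$,
and $C_v$ is the complement of the fibre $Y_0$ over the base point. By
\eqref{sl2a} we have coordinates $z=1/a$ and $u_1=b*u$ near $Y_0$, where $b$ is
the triangular matrix in that formula. For a non-zero polynomial $R$ on $C_v$,
let $\pi(R)$ be its order of pole along $Y_0=\{z=0\}$. We need three facts.

(i) We have $\pi(R)\ge0$. Indeed, $0$ and the polynomials with $\pi<0$ form a
$U$-stable subspace. If it were non-zero it would contain a non-zero
$U$-invariant, which is a constant function since $U$ is transitive on $C_v$.

(ii) We have $\pi(F)<(q-1)h$. By \eqref{action} the function $f(u\dot v)$ has a
pole of order at most $\pr{v'\lambda}{\alpha}=\pr{\lambda}{\beta}$, and
$\pi(Q)\le K_1\deg Q$ for a suitable constant $K_1$.

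(iii) The form $dx$ has a pole of order $h+1$. By \eqref{action} we have
$da\wedge du_1=a^{1-h}\,da\wedge du$, so $dx=-z^{-h-1}dz\wedge du_1$.

The map $R\,dx\mapsto\psi(R)\,dx$ is an iterate of the Cartier operator, which
acts on rational top forms independently of coordinates \cite[Section 1.3]{BK}.
So it is given by the same rule on Laurent monomials in $(z,u_1)$. It therefore
takes a form with a pole of order $j$ along $Y_0$ to one with a pole of order at
most $1+(j-1)/q$. By (iii), (ii) and (i), whenever $\Theta(R)\ne0$,
\[\pi(\Theta(R))\le\frac{\pi(F)+\pi(R)-(q-1)h}{q}<\frac{\pi(R)}q\le\pi(R).\]
Since $\pi$ takes non-negative integer values, $\Theta$ is nilpotent.
\end{proof}

Following \cite{HJR}, a {\it Schubert union} in $X$ is a union of closures of
$B$-orbits.

\begin{cor}\label{krull}
A Schubert union that contains the support of a non-zero word of $C(\lambda)$
has Krull dimension at least $e$.
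\end{cor}

\begin{proof}
Among the cells that meet $S_f$, let $B\dot xP/P$ have the largest dimension
$r$. After a translation by $U(F_q)$ we have $\dot xP\in S_f$. The opposite cell
$B^-\dot xP/P$ meets $B\dot xP/P$ only in this point, and all other $B$-orbits
that it meets have larger dimension. So it contains exactly one point of $S_f$.

This opposite cell is the isomorphic image of $\dot w_0C_v$, where $v$ is the
shortest element of $w_0xW_P$. Here $I(v)\subset\Phi_X$ and $\ell(v)=\dim X-r$.
Proposition \ref{vanish} with $Q=1$ shows that $\pr{\mu}{\beta}\le0$ for all
$\beta\in I(v)$. Hence $\dim X-r\le\dim X-e$.
\end{proof}

We also need a version for a whole flag variety.

\begin{prop}\label{CW}
Let $Y$ be a flag variety whose Picard group is generated by the ample bundle
$\O(1)$, and let $\O(-r)$ be its canonical bundle. If $\nu\le(r-1)(q-1)$, then
no section of $\O(\nu)$ is non-zero at exactly one rational point.
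\end{prop}

\begin{proof}
Suppose $f$ is such a section. Multiplying by a power of a section of $\O(1)$
that is non-zero at the point, we may assume $\nu=(r-1)(q-1)$. Then
$\varphi(\sigma)=f\sigma^q$ is a $q$-linear endomorphism of $M=\O(1-r)$.
Fulton's fixed point formula \cite{Fu} states that
\[\sum_{y\in Y(F_q)}\operatorname{Tr}(\varphi\mid M(y))
=\sum_i(-1)^i\operatorname{Tr}(\varphi\mid H^i(Y,M)),\]
where $M(y)$ is the fibre at $y$. The left side has exactly one non-zero term.
On the other hand $\O(-1)$ has no cohomology, because its pull-back to the full
flag variety has degree $-1$ on the fibres of a $\PP^1$-bundle. By Serre duality
$M$ has no cohomology either. This is a contradiction.
\end{proof}

\section{Codewords supported on Schubert cells}
\label{words}

In this section we show that Corollary \ref{krull} is sharp. Write $V(\kappa)$
for the Weyl module over $F_q$ with highest weight $\kappa$, and $v_\kappa$ for
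its highest weight vector. The Steinberg module $St=V((q-1)\rho)$ has dimension
$q^N$ by Weyl's formula. Since $(q-1)\rho$ is trivial on $B(F_q)$, each chamber
$c=gB$ defines a vector $[c]=gv_{(q-1)\rho}$ in $St$. The next lemma is
classical, compare \cite{St}; we include the proof because we need the weights
of $\xi$.

\begin{lemma}\label{steinberg}
For $y\in W$ let $\xi_y$ be the linear form on $St$ that is $1$ on $[\dot yB]$
and vanishes on the other weight spaces. Put $\xi=\sum_y(-1)^{\ell(y)}\xi_y$.
\begin{enumerate}
\item The sum of $[c]$ over the chambers $c$ in $gC_v$ is $(-1)^{\ell(v)}[gB]$.
\item We have $\xi([\dot yB])=(-1)^{\ell(y)}$ for $y\in W$, and $\xi([c])=0$
for all other chambers.
\item The vectors $u[\dot w_0B]$ with $u\in U(F_q)$ form a basis of $St$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear form on $St$ restricts to a binary form of degree $q-1$ on each panel,
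and such a form sums to zero over $\PP^1(F_q)$. So $[c]$ sums to zero over each
panel, and (1) follows by summing over galleries.

Let $\sigma$ be the function on chambers that is claimed in (2) to equal
$\xi([c])$. It also sums to zero over each panel, so it also satisfies (1). By
the Bruhat decomposition, $\xi_y([gB])$ is $1$ if $\dot y\dot w_0B\in gC_{w_0}$,
and $0$ otherwise. Hence
$\xi([gB])=(-1)^N\sum_{c\in gC_{w_0}}\sigma(c)=\sigma(gB)$, which is (2).

By (2) we have $\xi(u[\dot w_0B])\ne0$ only for $u=1$. So the translates of
$\xi$ are, up to sign, dual to the $q^N$ vectors in (3).
\end{proof}

\begin{thm}\label{upper}
For all $q$ and $\lambda$, the code $C(\lambda)$ has a non-zero word of weight
at most $|W_\mu|\,q^e$. If $\mu$ is regular, it has a word whose support is the
set of rational points of a Schubert cell of dimension $e$.
\end{thm}

\begin{proof}
Let $\kappa$ be the dominant weight conjugate to $-\mu$. For a $W$-invariant
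inner product, all weights of $V(\kappa)$ have norm at most $|\mu|$.

We first find a $B$-eigenvector $\Omega\ne0$ of weight $\lambda$ in
$St\otimes V(\kappa)$. In characteristic zero, \cite[Theorem 2.1]{PRV} says that
the multiplicity of $V(\lambda)$ in $V(\gamma)\otimes V(\kappa)$ is the
dimension of the space of vectors of weight $\lambda-\gamma$ in $V(\kappa)$ that
are killed by $E_\alpha^{\pr{\gamma}{\alpha}+1}$ for all simple $\alpha$. Here
$E_\alpha$ is the raising operator. We take $\gamma=(q-1)\rho$, so that
$\lambda-\gamma=-\mu$. Since $\pr{\mu}{\alpha}\le q-1$, we have
$|-\mu+q\alpha|>|\mu|$, and so $E_\alpha^q$ kills the extremal vector of weight
$-\mu$. The multiplicity is therefore $1$. Choose a highest weight vector that
is primitive in the tensor product of the integral forms. Its reduction to
$F_q$ is the required $\Omega$.

Next we compute $\Omega$. It is fixed by $U(F_q)$, so Lemma \ref{steinberg}(3)
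gives
\[\Omega=\sum_{u\in U(F_q)}u\bigl([\dot w_0B]\otimes\theta\bigr),\qquad
\theta=\pm(\xi\otimes1)\Omega\ne0.\]
The vector $(\xi_y\otimes1)\Omega$ has weight $\lambda-(q-1)y\rho$, and
\[|\lambda-(q-1)y\rho|^2-|\mu|^2=2(q-1)(\lambda,\rho-y\rho).\]
This is positive unless $y\in W_P$. So only the $y\in W_P$ contribute, and for
these the weight is the extremal weight $-y\mu$. Thus
$\theta=\sum_{y\in W_P}c_y\dot x_yv_\kappa$, where $x_y$ is the shortest element
with $x_y\kappa=-y\mu$ and the scalars $c_y$ are not all zero. The length of
$x_y$ is the number of positive roots with $\pr{y\mu}{\beta}>0$. Since $y$
permutes $\Phi_X$, we get
\begin{equation}\label{length}
\ell(x_y)=e+N_P-\ell(y),\qquad\text{where } N_P=N-\dim X.
\end{equation}

For $x\in W$ we have a unique factorization
$U=U_x\cdot(U\cap\dot xU\dot x^{-1})$. The second factor fixes
$\dot xv_\kappa$, and it moves $\dot w_0B$ simply transitively through
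$\dot xC_{x^{-1}w_0}$. By Lemma \ref{steinberg}(1) we obtain
\[\Omega=\sum_{y\in W_P}\pm c_y\sum_{u\in U_{x_y}(F_q)}
u\dot x_y\bigl([B]\otimes v_\kappa\bigr).\]

Let $\zeta$ be the coordinate of $v_\kappa$ in the weight decomposition of
$V(\kappa)$, and define $f(g)=(\xi\otimes\zeta)(g\Omega)$. Then
$f\in R_\lambda$. For $g\in G(F_q)$ we have
\begin{equation}\label{word}
f(g)=\sum_{y\in W_P}\pm c_y\sum_{u\in U_{x_y}(F_q)}\phi(gu\dot x_y),\qquad
\phi(g)=\xi([gB])\,\zeta(gv_\kappa).
\end{equation}
By Lemma \ref{steinberg}(2), $\phi(g)\ne0$ if and only if $gB=\dot wB$ for some
$w$ in the stabilizer $W_\kappa$ of $\kappa$.

The word is not zero. To see this, choose $y$ with $c_y\neq0$ and put
$g=\dot x_y^{-1}$. A non-zero term of \eqref{word} with index $(y',u)$ requires
$u=1$ and $x_{y'}\in x_yW_\kappa$. Then $y'\mu=y\mu$, so $y'\rho=y\rho$ and
$y'=y$. Hence exactly one term is non-zero.

By \eqref{word}, every chamber where $f\neq0$ lies in one of the sets
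$\dot wC_{x_y^{-1}}$ with $w\in W_\kappa$ and $y\in W_P$. By \eqref{length}
there are at most
\[|W_\mu|\,q^e\sum_{y\in W_P}q^{N_P-\ell(y)}=|W_\mu|\,q^e\,|(P/B)(F_q)|\]
such chambers. So $|S_f|\le|W_\mu|q^e$.

If $\mu$ is regular, then $x_y=yx_1$, and the cells $C_{x_y^{-1}}$ make up the
preimage of the cell $B\dot x_1^{-1}P/P$. This cell has dimension $e$ by
\eqref{length}. Moreover $\phi$ is then invariant under left translation by
$U(F_q)$, and hence so is $f$ on $G(F_q)$. So $S_f$ consists of all rational
points of the cell.
\end{proof}

We can now decide when the sections interpolate all functions. Let $\alpha_i$,
for $i\in J$, be the simple roots in $\Phi_X$, with fundamental weights
$\omega_i$. Write $\lambda=\sum_{J}\lambda_i\omega_i$, and let
$\sum_Jr_i\omega_i$ be the weight of the anticanonical bundle of $X$.

\begin{thm}\label{interpol}
The code $C(\lambda)$ consists of all vectors indexed by $X(F_q)$ if and only if
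$\lambda_i>(r_i-1)(q-1)$ for all $i\in J$.
\end{thm}

\begin{proof}
As $G(F_q)$ is transitive on $X(F_q)$, the condition on the code means that it
has a word of weight one.

Suppose that $\lambda_i\le(r_i-1)(q-1)$. Let $P'$ be generated by $P$ and
$P_{\alpha_i}$. The fibres of $X\to G/P'$ are flag varieties of Picard number
one and index $r_i$, and $L_\lambda$ restricts to $\O(\lambda_i)$ on them. So
Proposition \ref{CW} excludes a word of weight one.

Conversely, assume all the inequalities, and let $w_P$ be the longest element of
$W_P$. The anticanonical weight is $\rho+w_P\rho$. Hence
$\pr{w_P\mu}{\alpha_i}=(q-1)(r_i-1)-\lambda_i<0$ for $i\in J$, while
$\pr{w_P\mu}{\alpha}=-(q-1)$ for the other simple roots. So $w_P\mu$ is negative
on all positive coroots. Since $w_P$ permutes $\Phi_X$, the weight $\mu$ is
regular and $e=0$. Theorem \ref{upper} gives a word of weight one.
\end{proof}

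\section{Sections with a maximal number of points}
\label{maximal}

In this section we show that no word is much lighter than those of Theorem
\ref{upper}. Fix $f\in R_\lambda$ with $S_f\neq\emptyset$, and let $\tilde S$ be
the set of chambers where $f\ne0$.

\begin{defn}
For $v\in W$ and $D\ge0$, let $\A_v(D)$ be the set of chambers $gB$ such that
\[\sum_{u\in U_v(F_q)}Q(u)f(gu\dot v)\neq0\]
for some representative $g\in G(F_q)$ and some polynomial $Q$ of degree at most
$D$.
\end{defn}

We have $\A_1(D)=\tilde S$. If $gB\in\A_v(D)$, then $gC_v$ meets $\tilde S$. A
given chamber lies in $gC_v$ for exactly $q^{\ell(v)}$ chambers $gB$. Therefore
\begin{equation}\label{double}
|\A_v(D)|\le q^{\ell(v)}\,|\tilde S|.
\end{equation}

\begin{lemma}\label{thick}
There is a constant $K\ge\max(2,K_1)$ with the following property. Let
$c\in\A_v(D)$, let $s$ be a simple reflection, and let $j$ be an integer with
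$1\le j\le\min(D,q-2)$.
\begin{enumerate}
\item If $\ell(sv)>\ell(v)$, then either the $s$-panel of $c$ contains at least
$j$ other chambers of $\A_v(D)$, or $\A_{sv}(KD)$ is non-empty.
\item If $\ell(sv)<\ell(v)$, then the $s$-panel of $c$ contains at least $j$
other chambers of $\A_v(KD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ and $Q$ show that $c\in\A_v(D)$.

(1) Put $g_0=g\,n(0)^{-1}$. The chambers $g_0n(a)B$ with $a\in F_q$ are distinct
and lie in the $s$-panel of $c$, and $a=0$ gives $c$. Let $Z$ be the set of
$a\ne0$ for which this chamber belongs to $\A_v(D)$. In the sum
\[\sum_{a\in F_q}\ \sum_{u\in U_v(F_q)}
\Bigl(\prod_{a'\in Z}(a-a')\Bigr)Q(u)\,f(g_0n(a)u\dot v)\]
only $a=0$ contributes, and its contribution is non-zero. If $|Z|<j$, the
polynomial factor has degree at most $2D$ in the coordinates $(a,u)$ on
$C_{sv}$. Then $g_0B\in\A_{sv}(KD)$.

(2) Write $v=sv'$ and $\beta=v'^{-1}\alpha$, and use the coordinates $(a,u)$ on
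$C_v$. Put
\[\Sigma(a)=\sum_{u\in U_{v'}(F_q)}Q(a,u)f(g\,n(a)u\dot v'),\qquad
\text{so that}\quad\sum_{a\in F_q}\Sigma(a)\ne0.\]
For $z\in F_q$ let $g_z=g\bar u(z)$. The $g_zB$ are distinct chambers in the
$s$-panel of $c$, and $z=0$ gives $c$.

Fix $z$. When $\eta=1-az\ne0$, set $a_1=a/\eta$ and $u_1=b*u$, where $b$ is the
triangular matrix in \eqref{sl2b}. Then $\eta_1=1+a_1z$ equals $1/\eta$, and
$(a,u)\mapsto(a_1,u_1)$ is a bijection from the rational points with
$\eta\neq0$ to those with $\eta_1\ne0$. By \eqref{sl2b} and \eqref{action},
\[f(g_z\,n(a_1)u_1\dot v')=\eta^{-\pr{\lambda}{\beta}}f(g\,n(a)u\dot v').\]
The coordinates $(a,u)$ are polynomials of bounded degree in $a_1,u_1$ and
$\eta_1^{\pm1}$. So there is an integer constant $K_0$ such that, for every
integer $M>K_0D$, the function $Q_z=\eta_1^MQ(a,u)$ is a polynomial in
$(a_1,u_1)$ that is divisible by $\eta_1$ and has degree at most $M+2K_0D$.
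It follows that
\begin{equation}\label{poly}
\sum_{a_1,u_1}Q_z(a_1,u_1)\,f(g_z\,n(a_1)u_1\dot v')
=\sum_{a\in F_q}(1-az)^{i}\,\Sigma(a),
\end{equation}
where $1\le i\le q-1$ and $i\equiv-M-\pr{\lambda}{\beta}\pmod{q-1}$.

The first $j+1$ integers $M>K_0D$ give distinct values of $i$. So we can choose
one of them, independently of $z$, with $i\le q-1-j$. The right side of
\eqref{poly} is then a polynomial in $z$ of degree at most $q-1-j$ that does not
vanish at $z=0$. It is therefore non-zero for at least $j$ other values of $z$.
For these values $g_zB\in\A_v(KD)$, if the constant $K$ is large enough.
\end{proof}

\begin{thm}\label{main}
There is a constant $c$ such that, for all $q$, all $\lambda$ and all
$0<\epsilon\le1$, the minimum distance of $C(\lambda)$ satisfies
\[d_1\ge c\,\epsilon^N q^{e(\epsilon)},\qquad\text{where }\
e(\epsilon)=|\{\beta\in\Phi_X\mid\pr{\mu}{\beta}\ge\epsilon(q-1)\}|.\]
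In particular, if no positive root satisfies
$0<\pr{\mu}{\beta}<\epsilon(q-1)$, then
\[c\,\epsilon^Nq^e\le d_1\le|W_\mu|\,q^e.\]
\end{thm}

\begin{proof}
Put $\tau=\epsilon(q-1)$ and $j=\lfloor\tau K^{-(N+1)^2}\rfloor$. If $j=0$, then
$\epsilon^Nq^{e(\epsilon)}\le(2\tau)^N$ is bounded by a constant and there is
nothing to prove. So assume $j\ge1$. Then $j\le q-2$, and $j$ is at least a
constant times $\epsilon q$.

Let $D_i=K^{(N+1)i}j$, and choose $v$ of maximal length such that
$\A_v(D_{\ell(v)})$ is non-empty. This is possible since $v=1$ qualifies. Put
$D=D_{\ell(v)}$. We have $K_1D<\tau$, so Proposition \ref{vanish} gives
$\pr{\mu}{\beta}<\tau$ for every $\beta\in I(v)$. All such roots lie in
$\Phi_X$, and hence
\begin{equation}\label{short}
\ell(v)\le\dim X-e(\epsilon).
\end{equation}

Let $0\le i<N$ and $c_i\in\A_v(K^iD)$. We claim that every panel of $c_i$
contains at least $j$ other chambers of $\A_v(K^{i+1}D)$. By Lemma \ref{thick}
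the only alternative is that $\A_{sv}(K^{i+1}D)\neq\emptyset$ for some $s$ with
$\ell(sv)>\ell(v)$. Since $K^{i+1}D\le D_{\ell(v)+1}$, this would contradict
the choice of $v$.

Start at a chamber of $\A_v(D)$ and follow a reduced word for $w_0$. The claim
gives at least $j^N$ galleries that end in $\A_v(K^ND)$, and their ends are
distinct. By \eqref{double} and \eqref{short},
\[|\tilde S|\ge j^Nq^{e(\epsilon)-\dim X}.\]
Finally $|\tilde S|=|S_f|\cdot|(P/B)(F_q)|\le|S_f|\cdot|W|\,q^{N-\dim X}$. This
proves the lower bound. The upper bound is Theorem \ref{upper}.
\end{proof}

\begin{cor}\label{higher}
Let $0<\epsilon\le1$, and assume that $|\pr{\mu}{\beta}|\ge\epsilon q$ and
$\pr{\lambda}{\beta}\ge\epsilon q$ for all $\beta\in\Phi_X$. Then
\[c_1\max(r,q^e)\le d_r\le c_2\max(r,q^e)\qquad
\text{for }1\le r\le\dim C(\lambda),\]
where $c_1,c_2>0$ depend only on $\epsilon$ and the root system.
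\end{cor}

\begin{proof}
The lower bound follows from $d_r\ge\max(r,d_1)$ and Theorem \ref{main}.

For the upper bound let $\varpi=\sum_{i\in J}\omega_i$ and
$j=\lfloor\epsilon q/2N\rfloor$. The weight $\lambda-j\varpi$ has the same $X$
and the same $e$ as $\lambda$, and its $\mu$ is regular. By Theorem \ref{upper}
some $f\in R_{\lambda-j\varpi}$ is supported on a cell $Z$ of dimension $e$.
This cell lies in a translate $Z'$ of the big cell of $X$. A unipotent group
acts simply transitively on $Z'$, and $Z$ is an orbit of a subgroup. So $Z$ has
$q^{\dim X-e}$ disjoint translates by rational points.

The open set $Z'$ is the non-vanishing locus of a section $p\in R_\varpi$, and
its coordinates lie in $R_{K'\varpi}/p^{K'}$ for a constant $K'$. Hence
$R_{j\varpi}/p^j$ contains all polynomials of degree at most $j/K'$ on $Z$. So
$fR_{j\varpi}$ gives a subcode supported on $Z$ of dimension at least $c_3q^e$,
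where $c_3>0$ depends only on $\epsilon$ and the root system. Adding translates
of this subcode gives $d_r\le\lceil r/(c_3q^e)\rceil q^e$ for
$r\le c_3q^{\dim X}$. For larger $r$ we use $d_r\le|X(F_q)|\le|W|q^{\dim X}$.
\end{proof}

\section{Applications to Grassmann codes}
\label{codes}

In this section $C_\nu(l,m)$ is the code given by the forms of degree $\nu\ge1$
in the Pl\"ucker coordinates on $G(l,m)$. It is the code $C(\nu\omega_l)$ for
$SL_m$. We put $n=m-l$ and define $k$ and $t$ by \eqref{kt}.

\begin{defn}
The box $(i,j)$ of the $l\times n$ rectangle has height $i+j-1$. We let $a$ be
the number of boxes of height $k+1$, and $b$ the number of boxes of larger
height.
\end{defn}

The boxes correspond to the roots in $\Phi_X$, and the height of the box of
$\beta$ is $\pr{\rho}{\beta}$.

\begin{thm}\label{grass}
For all $q$, all $0<l<m$ and all $\nu\ge1$, the minimum distance of $C_\nu(l,m)$
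satisfies
\[\exp\Bigl(-\frac{2}{t-1}\Bigr)\Bigl(1-\frac1{\sqrt t}\Bigr)^a
\Bigl(1-\frac1q\Bigr)^a\,t^aq^b\le d_1\le t^aq^b.\]
\end{thm}

\begin{proof}[Proof of the upper bound]
Identify the open set where a Pl\"ucker coordinate $p_0$ is non-zero with the
space of $l\times n$ matrices $(x_{ij})$. The linear forms divided by $p_0$ are
the linear combinations of the minors, including the empty minor $1$.

Let $Z_h$ be the space of matrices whose entries of height at most $h$ vanish.
On $Z_{h-1}$, any set of boxes of height $h$ is the antidiagonal of a square
submatrix that is zero above its antidiagonal. So the product of these entries
is a minor, up to sign. Hence for each $\gamma\in F_q$ there is a linear form
$p_{h,\gamma}$ with
\[p_{h,\gamma}/p_0=\prod_{i+j-1=h}(x_{ij}-\gamma)\qquad\text{on }Z_{h-1}.\]
Choose $\Sigma\subset F_q$ with $t$ elements, and put
\[f=p_0\cdot\prod_{h=1}^k\ \prod_{\gamma\neq0}p_{h,\gamma}\cdot
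\prod_{\gamma\notin\Sigma}p_{k+1,\gamma}.\]
The degree is $1+k(q-1)+q-t=\nu$. By induction on $h\le k$, the support lies in
$Z_h$. It therefore consists of the matrices in $Z_k$ whose entries of height
$k+1$ belong to $\Sigma$. There are $t^aq^b$ of them.
\end{proof}

For the lower bound we count the points of $\PP^{m-1}(F_q)$ that are covered by
the subspaces in a support. Write $[j]=(q^j-1)/(q-1)$. The first lemma is the
usual second moment estimate.

\begin{lemma}\label{moment}
If $M\ge1$ distinct $l$-dimensional subspaces cover exactly $x[l]$ projective
points, then $M(q-x)\le x(q-1)$.
\end{lemma}

\begin{proof}
Let $M_u$ be the number of the subspaces that contain the point $u$. Two of them
share at most $[l-1]\le[l]/q$ points. By the Cauchy--Schwarz inequality,
\[\frac{(M[l])^2}{x[l]}\le\sum_uM_u^2\le M[l]+M(M-1)\frac{[l]}q.\]
This gives $Mq\le x(q+M-1)$, as claimed.
\end{proof}

\begin{lemma}\label{local}
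Let $l<m=k+2$, and let the support of a non-zero word of $C_\nu(l,m)$ cover
exactly $x[l]$ points. Then $x-1\ge(t-\sqrt t)(1-1/q)$.
\end{lemma}

\begin{proof}
Let $S$ be the support, $M=|S|$, and $\Gamma$ the set of covered points. Write
$x=1+\kappa(1-1/q)$. We must show that $\kappa\ge t-\sqrt t$, so we may assume
$\kappa<t$.

The index of $G(l,m)$ is $m$, and $(m-1)(q-1)=\nu+t-2$. By Proposition \ref{CW},
a product of at most $t-2$ linear forms cannot vanish on all members of $S$
except exactly one.

We claim that each $u\in\Gamma$ lies on at least $t-\kappa$ members of $S$. Let
$\Lambda\in S$ contain $u$. Choose uniformly a subspace $A$ of dimension $n+1$
with $A\cap\Lambda=u$. A point outside $\Lambda$ lies in $A$ with probability
$q^{1-l}$, and $\Gamma$ has $\kappa(1-1/q)[l]\le\kappa q^{l-1}$ such points. So
we can fix $A$ containing $j\le\kappa$ points $u_1,\dots,u_j$ of $\Gamma$ other
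than $u$.

Let $A_i$ be a hyperplane of $A$ that contains $u_i$ but not $u$. The
$l$-spaces meeting $A_i$ are the zeros of a linear form $p_i$, and
$p_i(\Lambda)\ne0$. Every member of $S$ meets $A$, so it either contains $u$ or
is a zero of some $p_i$. Suppose that $M_u$ members contain $u$. With $M_u-1$
further linear forms we get a product that vanishes on all of $S$ except
$\Lambda$. Hence $j+M_u-1\ge t-1$, which proves the claim.

Counting incidences gives $M/x\ge t-\kappa$. Since $q-x=(q-1)(1-\kappa/q)$,
Lemma \ref{moment} gives $(t-\kappa)(1-\kappa/q)\le1$. As $t\le q$, it follows
that $(t-\kappa)^2\le t$.
\end{proof}

\begin{lemma}\label{shadow}
Let $\Gamma$ be the set of points covered by the support of a non-zero word of
$C_\nu(l,m)$. Then
\[\frac{|\Gamma|}{[l]}\ge
\begin{cases}
q^n\exp\bigl(-q^{k+2-l}/(t-1)\bigr)&\text{if }k+1<l,\\
(t-\sqrt t)(1-1/q)\,q^{m-k-2}&\text{if }l\le k+1<m,\\
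1&\text{if }k+1\ge m.
\end{cases}\]
\end{lemma}

\begin{proof}
The last case is trivial. Fix $\Lambda$ in the support, and consider the
subspaces $E\supset\Lambda$ of dimension $l+i$. The word restricts to a non-zero
word on the Grassmann variety of $l$-spaces in $E$. A point outside $\Lambda$
lies in a fraction $[i]/[n]$ of these $E$. So if each restricted support covers
at least $x[l]$ points, then
\begin{equation}\label{average}
\frac{|\Gamma|}{[l]}\ge1+(x-1)\frac{[n]}{[i]}.
\end{equation}

In the second case take $l+i=k+2$. Then $[n]/[i]\ge q^{m-k-2}$, and Lemma
\ref{local} gives the result.

In the first case take $i=1$, so that the $l$-spaces in $E$ form a $\PP^l$. By
S{\o}rensen's theorem \cite{So}, a non-zero word of degree $\nu$ on $\PP^l$ has
weight $M\ge tq^{l-k-1}$ when $k+1\le l$. In particular
$M-1\ge(t-1)q^{l-k-1}$. By Lemma \ref{moment} we have
\[x-1\ge\frac{(q-1)(M-1)}{M-1+q}\ge(q-1)\theta,\qquad\text{where }
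\theta=\exp\bigl(-q^{k+2-l}/(t-1)\bigr).\]
Now \eqref{average} gives $|\Gamma|/[l]\ge1+(q^n-1)\theta\ge q^n\theta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{grass}]
Let $d(l)$ be the minimum distance of $C_\nu(l,l+n)$, with $d(0)=1$. Let $S$ be
a non-empty support in $G(l,m)$, covering the set $\Gamma$. For $u\in\Gamma$ the
$l$-spaces through $u$ form a $G(l-1,m-1)$, on which we get a non-zero word of
degree $\nu$. Counting incidences gives
\[|S|\ge\frac{|\Gamma|}{[l]}\,d(l-1).\]

The last row of the rectangle has boxes of heights $l,\dots,m-1$. Its
contribution to $t^aq^b$ is $q^n$, $tq^{m-k-2}$ or $1$ in the three cases of
Lemma \ref{shadow}. We remove the rows one at a time. Each of the $a$ rows with
a box of height $k+1$ costs a factor $(1-1/\sqrt t)(1-1/q)$. The rows
$i\ge k+2$ together cost a factor at least
\[\exp\Bigl(-\frac1{t-1}\sum_{i\ge k+2}q^{k+2-i}\Bigr)
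\ge\exp\Bigl(-\frac2{t-1}\Bigr).\qedhere\]
\end{proof}

Since $t\geq2$, the lower bound is always at least $8^{-a-1}t^aq^b$, and
$a\le k+1$. This gives a counterpart to the problem of \cite{HJR}, in the
manner of Warning's second theorem.

\begin{cor}
If a section of $G(l,m)$ by $k$ rational hyperplanes has a rational point, then
it has at least $8^{-k-2}q^{\delta-k(k+1)/2}$ rational points.
\end{cor}

\begin{proof}
Let $p_1,\dots,p_k$ define the section, and let the linear form $p$ be non-zero
at the given point. Then $p\prod_i(p^{q-1}-p_i^{q-1})$ gives a non-zero word of
degree $k(q-1)+1$ supported on the section. Here $t=q$, and at most $k(k+1)/2$
boxes have height at most $k$.
\end{proof}

\section{Some questions and answers}
\label{questions}

Our results leave the exact value of $d_1$ open in most cases. We end with some
natural questions and what we know about them.

\begin{itemize}
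\item (Q1) Is the upper bound $t^aq^b$ in Theorem \ref{grass} the true value?

\item Answer: It is for $\nu=1$ by \cite{N}, for $l=1$ by \cite{So}, and for
$k\ge m-2$ by Proposition \ref{CW}. It is not when $2\le\nu\le q$ and
$r=\min(l,m-l)\ge2$. Indeed, let $p/p_0$ be a maximal minor, and let $\gamma$
run through $\nu-1$ elements of $F_q$, one of which is $0$. Then
$p_0\prod_\gamma(p-\gamma p_0)$ has weight
$tq^{\delta-1}\prod_{i=2}^r(1-q^{-i})$. We do not know whether $d_1=t^aq^b$ for
all $\nu>q$ once $q$ is large.

\item (Q2) What is the order of $d_1$ when some $\pr{\mu}{\beta}$ is positive
but small compared with $q$?

\item Answer: For Grassmann varieties it is given by Theorem \ref{grass}. For
other flag varieties the bounds of Theorems \ref{upper} and \ref{main} remain
valid, but they may differ by more than a constant factor.

\item (Q3) Does \eqref{introorder} have an analogue for groups that are not
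split, for instance for Hermitian varieties?

\item Answer: We have no result in this direction. Our arguments use that every
panel is a projective line over $F_q$.
\end{itemize}

\section{Appendix: Tables}
\label{tables}

The first table gives the number $t^aq^b$ of Theorem \ref{grass} in degree
$\nu=(k+1)(q-1)+2-t$. The entry $1$ means that the code is the whole space.

\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
k&0&1&2&3&4&5\\\hline
G(2,4)&tq^3&t^2q&t&1&1&1\\\hline
G(2,5)&tq^5&t^2q^3&t^2q&t&1&1\\\hline
G(2,6)&tq^7&t^2q^5&t^2q^3&t^2q&t&1\\\hline
G(3,6)&tq^8&t^2q^6&t^3q^3&t^2q&t&1\\\hline
\end{array}
\]

The second table gives the order of $d_1$ for the variety of flags in the plane.
Here $\lambda=(q-1)(x_1\omega_1+x_2\omega_2)$ with $0<x_2\le x_1$, and
$(x_1,x_2)$ stays away from the boundaries of the regions.

\[
\begin{array}{|c|c|}\hline
\text{Region}&\text{Order of }d_1\\\hline
x_1<1&q^3\\\hline
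x_1>1,\quad x_1+x_2<2&q^2\\\hline
x_2<1,\quad x_1+x_2>2&q\\\hline
x_2>1&1\\\hline
\end{array}
\]

\end{document}
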